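\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\injrad}{injrad}
\DeclareMathOperator{\acosh}{acosh}

\begin{document}

\begin{abstract}
We give a short proof of Masters' bounds on the injectivity radius of a Coxeter polyhedron in $\HH^3$. It uses Euler's formula, a shortest-word argument and one application of the reverse Cauchy--Schwarz inequality. It also shows that the constant $2.1225\ldots$, obtained by Masters for compact polyhedra, is an upper bound for all polyhedra of finite volume.
\end{abstract}

\title{A short proof of the injectivity radius bound for hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The reflections in the faces of a finite-volume Coxeter polyhedron $P\subset\HH^3$ generate a discrete group $\Gamma(P)$ (see [V]). Masters [M] showed that, however large $P$ may be, this group has a hyperbolic element of universally bounded translation length. The purpose of this note is to prove his theorem by a much shorter argument.

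Write $\Gamma^+(P)$ for the orientation-preserving subgroup, and $\injrad(\Gamma^+(P))$ for one half of the least translation length of a hyperbolic or loxodromic element in it. We prove the following.

\vspace{1pc}
\noindent\textbf{Theorem 4.1} (Main Theorem). \textit{Every finite-volume Coxeter polyhedron $P$ in $\HH^3$ satisfies
\[
\injrad(\Gamma^+(P))\le \acosh(2+\sqrt5)=2.1225\ldots,
\]
and the inequality is strict when $P$ is compact.}
\vspace{1pc}

\noindent Remarks:

\noindent 1. The strict upper bounds in [M] are $\acosh(7)=2.6339\ldots$ in general and $\acosh(3+4\cos(2\pi/5))$ for compact $P$. Since $3+4\cos(2\pi/5)=2+\sqrt5<7$, Theorem 4.1 contains both. Masters suggested that his bounds might be sharp; we see that the first is not.

\smallskip
\noindent 2. The only earlier proof we know is that of [M], whose arXiv version we describe. If $P$ has no triangular face, it locates a ``prismatic'' face and applies Andreev's theorem on intersections of face planes, together with an estimate of Nikulin for polygons. Triangular faces are treated by cases according to the dihedral angles, using results on triangle subgroups, Lann\'er's list of tetrahedra and a computation for one tetrahedron. None of these ingredients is needed here. We do take from [M] the plan of looking near a face with at most five edges for two reflections whose product is short.

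\smallskip
\noindent 3. The constant $2+\sqrt5$ comes from Nikulin's estimate [N] for pentagons. Lemma 4.3 is a version of that estimate for unit vectors, and we prove it directly. For refinements of Nikulin's method see [A] and [B]. The first step in the proof of Lemma 4.2, that the reflections in a face and three of its neighbors generate an infinite group, also occurs in [FH]. Following inner products of roots past the threshold $1$, one reflection at a time, is familiar from the work of Brink and Howlett [BH].

\vspace{1pc}
\noindent\textbf{Idea of Proof}: We look for two reflection planes of $\Gamma(P)$ at a small positive distance. In terms of unit normals, we want an inner product whose absolute value is bounded, but greater than $1$. The second requirement is the source of the cases in [M].

Take a face with at most five edges. An inequality in Lorentzian space gives an edge of this face for which the two neighboring faces at its ends have a bounded inner product. If their planes are at positive distance, we are finished. If not, the four planes around the edge meet pairwise, possibly at infinity, and yet their reflections generate an infinite group. Applying these reflections repeatedly must then push some inner product above $1$ in absolute value. At the first step where this happens, the value is at most $3$.

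\vspace{1pc}
\noindent\textbf{Organization}: Notation and standard facts are collected in Section 2. In Section 3 we choose the face, and in Section 4 we prove the Main Theorem.

\section{Definitions}

Let $\RR^{3,1}$ be $\RR^4$ with the form $\ip xy=x_1y_1+x_2y_2+x_3y_3-x_4y_4$, and let $\HH^3=\{x:\ip xx=-1,\ x_4>0\}$. A \textit{unit vector} is a vector $e$ with $\ip ee=1$. It is normal to the plane $H_e=\HH^3\cap e^\perp$, and the reflection in this plane is
\[
\rho_e(x)=x-2\ip xe e.
\]
We use two elementary facts (see [R, Chapter 3]).

\smallskip
\noindent I. Distinct planes $H_e$ and $H_f$ intersect in $\HH^3$, meet only at infinity, or lie at a distance $d>0$, according as $|\ip ef|$ is less than, equal to, or greater than $1$. In the last case $\cosh d=|\ip ef|$, and $\rho_e\rho_f$ translates their common perpendicular by $2d$.

\smallskip
\noindent II. (Reverse Cauchy--Schwarz.) If $\ip uu<0$ and $\ip ww<0$, then $\ip uw^2\ge\ip uu\ip ww$.

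\smallskip
Throughout, $P$ is a finite-volume \textit{Coxeter polyhedron}: a convex polyhedron in $\HH^3$ whose dihedral angles have the form $\pi/k$ with $k\ge2$ an integer. The group $\Gamma(P)$ is then discrete in $O(3,1)$, and the closure of $P$ in the Klein model is a convex Euclidean polytope with finitely many faces (see [V]). Vertices, edges and faces will be those of this polytope, so ideal vertices are included.

A \textit{root} is a vector $ge$, where $g\in\Gamma(P)$ and $e$ is a unit normal to a face of $P$. Its reflection $\rho_{ge}=g\rho_eg^{-1}$ belongs to $\Gamma(P)$. By I, any two roots $\alpha,\beta$ with $|\ip\alpha\beta|>1$ give a hyperbolic element $\rho_\alpha\rho_\beta$ of $\Gamma^+(P)$, and
\begin{equation}\label{eq:inj}
\injrad(\Gamma^+(P))\le\acosh|\ip\alpha\beta|.
\end{equation}

\section{Faces of hyperbolic polyhedra}

All that we need to know about the shape of $P$ is contained in one lemma.

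\begin{Lemma}\label{lem:face}
Some face $F$ of $P$ has $n\le5$ edges. Let $f$ be a unit normal to $F$, and let $e_1,\dots,e_n$ be unit normals to the faces across these edges, in cyclic order and with subscripts modulo $n$. Then for every $i$:
\begin{enumerate}
\item[(a)] $|\ip f{e_i}|\le1$ and $|\ip{e_i}{e_{i+1}}|\le1$, with strict inequalities if $P$ is compact;
\item[(b)] $f,e_i,e_{i+1},e_{i+2}$ is a basis of $\RR^{3,1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P$ have $N_0$ vertices, $N_1$ edges and $N_2$ faces. At least three edges meet at each vertex, so $N_0\le 2N_1/3$. If no face had fewer than six edges, we would also have $N_2\le N_1/3$. Then $N_0-N_1+N_2\le0$, contrary to Euler's formula.

Each pair of faces in (a) has a common vertex, which lies in $\HH^3$ if $P$ is compact. So (a) follows from I.

For (b), let the vectors $v,v'$ represent the endpoints of the $(i+1)$-st edge of $F$, with $v$ on the $i$-th edge and $v'$ on the $(i+2)$-nd. These two vectors span the orthogonal complement of $\{f,e_{i+1}\}$. An edge lies in only two face planes, so $e_i$ is orthogonal to $v$ but not to $v'$, and $e_{i+2}$ is orthogonal to $v'$ but not to $v$. Hence only the zero vector is orthogonal to all of $f,e_i,e_{i+1},e_{i+2}$.
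\end{proof}

\section{Injectivity radius of Coxeter polyhedra}

We recall the statement to be proved.

\begin{Theo}\label{thm:main}
Every finite-volume Coxeter polyhedron $P$ in $\HH^3$ satisfies $\injrad(\Gamma^+(P))\le\acosh(2+\sqrt5)$, and the inequality is strict when $P$ is compact.
\end{Theo}

The proof rests on two lemmas. The first produces planes at a small positive distance from planes which meet.

\begin{Lemma}\label{lem:word}
Suppose that the roots $a_1,\dots,a_4$ form a basis of $\RR^{3,1}$, and that $|\ip{a_i}{a_j}|\le1$ for all $i,j$. Then there are roots $\alpha,\beta$ with $1<|\ip\alpha\beta|\le3$.
\end{Lemma}

\begin{proof}
Let $G\subset\Gamma(P)$ be generated by $\rho_{a_1},\dots,\rho_{a_4}$. If $G$ were finite, the sum of an orbit in $\HH^3$ would be a nonzero vector fixed by each $\rho_{a_i}$, and so orthogonal to a basis. Thus $G$ is infinite. Being discrete, it is an unbounded set of matrices. The sixteen numbers $\ip{ga_i}{a_j}$ are linear coordinates for the matrix $g$, so they cannot stay bounded as $g$ ranges over $G$.

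We may therefore choose $g\in G$, of least word length in the four reflections, such that $|\ip{ga_i}{a_j}|>1$ for some $i,j$. By hypothesis $g\ne1$, so $g=\rho_{a_k}h$ with $h$ shorter than $g$. Then
\[
\ip{ga_i}{a_j}=\ip{ha_i}{a_j}-2\ip{ha_i}{a_k}\ip{a_k}{a_j}.
\]
The three inner products on the right have absolute value at most $1$. Hence $|\ip{ga_i}{a_j}|\le3$, and we take $\alpha=ga_i$, $\beta=a_j$.
\end{proof}

The second lemma supplies the upper bound.

\begin{Lemma}\label{lem:cycle}
Let $n=4$ or $5$, and let $e_1,\dots,e_n$ be unit vectors with $|\ip{e_i}{e_{i+1}}|\le1$ for all $i$ modulo $n$. Then
\[
m:=\min_i|\ip{e_i}{e_{i+2}}|\le2+\sqrt5 .
\]
If $|\ip{e_i}{e_{i+1}}|<1$ for all $i$, then $m<2+\sqrt5$.
\end{Lemma}

\begin{proof}
We may assume that $m\ge2$. We may also assume that $|\ip{e_1}{e_4}|\le m$. For $n=4$ this is automatic, and for $n=5$ we rotate the labels so that the minimum is attained at $i=4$. Finally, changing the signs of $e_3$ and $e_4$ if necessary, we have $\ip{e_1}{e_3}\le-m$ and $\ip{e_2}{e_4}\le-m$.

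Put $\varphi=(1+\sqrt5)/2$, and let
\[
u=e_1+\varphi e_3,\qquad w=\varphi e_2+e_4 .
\]
Both $\ip uu$ and $\ip ww$ are at most $1+\varphi^2-2\varphi m$, which is negative. Moreover
\[
\ip uw=\ip{e_1}{e_4}+\varphi\ip{e_1}{e_2}+\varphi^2\ip{e_2}{e_3}+\varphi\ip{e_3}{e_4}.
\]
So II gives
\begin{equation}\label{eq:cs}
2\varphi m-1-\varphi^2\ \le\ |\ip uw|\ \le\ m+2\varphi+\varphi^2 .
\end{equation}
Since $2\varphi-1=\sqrt5$ and $1+2\varphi+2\varphi^2=5+2\sqrt5$, this says that $\sqrt5\,m\le5+2\sqrt5$, that is, $m\le2+\sqrt5$. If $|\ip{e_i}{e_{i+1}}|<1$ for all $i$, the second inequality in \eqref{eq:cs} is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $f,e_1,\dots,e_n$ as in Lemma \ref{lem:face}, and choose $i$ to minimize $m=|\ip{e_i}{e_{i+2}}|$.

\smallskip
Case 1: $m\le1$. By Lemma \ref{lem:face}, the roots $f,e_i,e_{i+1},e_{i+2}$ satisfy the hypotheses of Lemma \ref{lem:word}. Hence \eqref{eq:inj} gives
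\[
\injrad(\Gamma^+(P))\le\acosh(3)<\acosh(2+\sqrt5).
\]

Case 2: $m>1$. Then $n\neq3$, since otherwise $e_{i+2}=e_{i-1}$ and Lemma \ref{lem:face}(a) would give $m\le1$. So Lemma \ref{lem:cycle} applies, and by \eqref{eq:inj},
\[
\injrad(\Gamma^+(P))\le\acosh(m)\le\acosh(2+\sqrt5).
\]
If $P$ is compact, the last inequality is strict, by Lemmas \ref{lem:face}(a) and \ref{lem:cycle}.
\end{proof}

\noindent Remark: The same proof gives Theorem \ref{thm:main} in $\HH^d$ for every $d\ge3$. In Lemma \ref{lem:face}, apply Euler's formula to a $3$-dimensional face of $P$ to find a polygonal face $F$ with at most five edges. Replace $f$ by $d-2$ independent unit normals to facets containing $F$, and let $e_i$ be normal to any facet which meets $F$ exactly in its $i$-th edge. Lemma \ref{lem:word} is then used with $d+1$ roots, and Lemma \ref{lem:cycle} is unchanged.

\section{References}

\begingroup
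\setlength{\parindent}{0pt}
\setlength{\parskip}{0.6pc}

[A] D. Allcock, \textit{The reflective Lorentzian lattices of rank 3}, Mem. Amer. Math. Soc. \textbf{220} (2012); arXiv:1010.0486.

[B] N. Bogachev, \textit{From geometry to arithmetic of compact hyperbolic Coxeter polytopes}, arXiv:2003.11944.

[BH] B. Brink and R. B. Howlett, \textit{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. \textbf{296} (1993), 179--190.

[FH] D. Fisher and S. Hurtado, \textit{A new proof of finiteness of maximal arithmetic reflection groups}, arXiv:2207.00258.

[M] J. D. Masters, \textit{Injectivity radii of hyperbolic polyhedra}, Pacific J. Math. \textbf{197} (2001), 369--382; arXiv:math/9812067.

[N] V. V. Nikulin, \textit{On arithmetic groups generated by reflections in Lobachevskii spaces}, Math. USSR Izv. \textbf{16} (1981), 573--601.

[R] J. G. Ratcliffe, ``Foundations of Hyperbolic Manifolds'', 2nd ed., Graduate Texts in Mathematics 149, Springer, New York, 2006.

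[V] E. B. Vinberg, \textit{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), 31--75.

\endgroup

\end{document}
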